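\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}

\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\S{\mathfrak{S}}
\DeclareMathOperator\des{des}
\DeclareMathOperator\da{da}
\DeclareMathOperator\dd{dd}
\DeclareMathOperator\valley{valley}
\DeclareMathOperator\wex{wex}
\DeclareMathOperator\cros{cros}
\DeclareMathOperator\nest{nest}
\def\res{(2\text{-}13)}
\def\les{(31\text{-}2)}

\title{The zeros of the $(p,q)$-Eulerian polynomials via continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shin and Zeng (European J. Combin. \textbf{33} (2012), 111--127) expanded Br\"and\'en's $(p,q)$-Eulerian polynomials in the basis $t^k(1+t)^{n-1-2k}$ with nonnegative coefficients. We strengthen this expansion to a factorization. For positive $p$ and $q$, the zeros are real and simple if $p,q\ge1$, if $p=q$, if one parameter equals $1$, or if one parameter is at least $5$. The case $p=1$ solves a problem of Br\"and\'en, Leander and Visontai on the asymmetric exclusion process. Some restriction is necessary: nonreal zeros occur for parameters arbitrarily close to each point $(1,q)$ with $0\le q\le 1$. For all $p,q\ge0$ we prove that the coefficients are ultra log-concave.
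\end{abstract}

\maketitle

\section{Introduction}

Let $\S_n$ be the symmetric group on $\{1,\dots,n\}$, and let $\des\sigma$ count the indices $i<n$ with $\sigma(i)>\sigma(i+1)$. The Eulerian polynomials have an expansion
\begin{equation}\label{eq:classical}
\sum_{\sigma\in\S_n}t^{\des\sigma}=\sum_{k=0}^{\lfloor(n-1)/2\rfloor}a_{n,k}\,t^k(1+t)^{n-1-2k}
\end{equation}
with nonnegative integers $a_{n,k}$ (see \cite{FS70}), so their coefficients are symmetric and unimodal. A stronger property goes back to Frobenius: all their zeros are real. Indeed, a symmetric polynomial with positive coefficients and real zeros always has a nonnegative expansion of this form, while the converse is false (see \cite{Ath18}).

Br\"and\'en \cite{Bra08} refined \eqref{eq:classical} by two pattern statistics, marked by $p$ and $q$. Shin and Zeng \cite{SZ12} derived a six-variable version from a continued fraction, and proved Br\"and\'en's conjecture that $(p+q)^k$ divides the $k$th coefficient. Later, Pan and Zeng \cite{PZ21} interpreted the quotient by Andr\'e permutations, and Xu and Zeng \cite{XZ26} extended the expansion to further statistics. In this paper we ask whether the theorem of Frobenius also has a $(p,q)$-analogue, and we prove one for a large set of parameters (cf. Theorem~\ref{thm:real}).

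The line $p=1$ has received special attention. It gives the $q$-Eulerian polynomials of Williams \cite{Wil05}, which are partition functions of the asymmetric exclusion process \cite{Cor07,CW07}. Br\"and\'en, Leander and Visontai \cite[after Question~1]{BLV16} posed their real-rootedness for $q\ne1$ as an open problem, noting that $q=0$ gives the real-rooted Narayana polynomials. To our knowledge the problem has remained open. We solve it for every $q\ge0$ (cf. Corollary~\ref{cor:asep}).

One might then expect real zeros for all $p,q\ge0$. We show that this is false (cf. Theorem~\ref{thm:nonreal}). Nevertheless Newton's inequalities, which real zeros would imply, hold for all $p,q\ge0$ (cf. Theorem~\ref{thm:ulc}).

Our starting point is the continued fraction of \cite{SZ12}. We combine it with a $q$-analogue of Rolle's theorem (see Lamprecht \cite{Lam16}), an analytic form of Williams's formula \cite{Wil05}, the rules of signs of Descartes and Laguerre, and the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH20}.

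\section{Definitions and main results}

For $\sigma\in\S_n$, let $\res\sigma$ count the pairs $1\le i<j<n$ with $\sigma(j)<\sigma(i)<\sigma(j+1)$, and let $\les\sigma$ count the pairs $1<i<j\le n$ with $\sigma(i)<\sigma(j)<\sigma(i-1)$. Put $\sigma(0)=\sigma(n+1)=0$. Let $\valley\sigma$, $\da\sigma$ and $\dd\sigma$ count the indices $1\le i\le n$ for which, respectively,
\[
\sigma(i-1)>\sigma(i)<\sigma(i+1),\quad \sigma(i-1)<\sigma(i)<\sigma(i+1),\quad \sigma(i-1)>\sigma(i)>\sigma(i+1).
\]
Define
\[
A_n(p,q,t,u,v,w)=\sum_{\sigma\in\S_n}p^{\res\sigma}q^{\les\sigma}t^{\des\sigma}u^{\da\sigma}v^{\dd\sigma}w^{\valley\sigma}.
\]
We write $A_n(p,q,t)$, or just $A_n(t)$, for the case $u=v=w=1$. Finally, set
\[
[h]=\sum_{i+j=h-1}p^iq^j,\qquad \beta_h=[h+1].
\]

\begin{thm}[Shin and Zeng {\cite[Theorem 2 and Section 3]{SZ12}}]\label{thm:SZ}
There are polynomials $a_{n,k}(p,q)$ with nonnegative integer coefficients, divisible by $(p+q)^k$, such that
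\[
A_n(p,q,t,u,v,w)=\sum_{k=0}^{\lfloor(n-1)/2\rfloor}a_{n,k}(p,q)\,(tw)^k(u+vt)^{n-1-2k}.
\]
Moreover,
\begin{equation}\label{eq:cf}
\sum_{n\ge0}A_{n+1}(t)x^n=\cfrac{1}{1-(1+t)[1]x-\cfrac{[1][2]tx^2}{1-(1+t)[2]x-\cfrac{[2][3]tx^2}{\cdots}}}.
\end{equation}
\end{thm}

By \eqref{eq:cf}, $A_n(t)$ is symmetric in $p$ and $q$. It is monic of degree $n-1$ with constant term $1$. The following is our main result.

\begin{thm}\label{thm:real}
Let $p,q>0$ satisfy one of the conditions
\[
\textup{(i)}\ \min(p,q)\ge1,\qquad \textup{(ii)}\ p=q,\qquad \textup{(iii)}\ \max(p,q)=1,\qquad \textup{(iv)}\ \max(p,q)\ge5.
\]
Then $A_n(p,q,t)$ has $n-1$ distinct negative zeros for every $n\ge1$. In cases \textup{(i)--(iii)}, the zeros of $A_n$ strictly interlace those of $A_{n+1}$.
\end{thm}

Let $\Gamma_n(x)=\sum_ka_{n,k}(p,q)x^k$, so that
\begin{equation}\label{eq:gamma}
A_n(t)=(1+t)^{n-1}\,\Gamma_n\bigl(t/(1+t)^2\bigr).
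\end{equation}
The map $t\mapsto t/(1+t)^2$ is invariant under $t\mapsto1/t$ and sends $(-1,0)$ bijectively onto $(-\infty,0)$. Hence $A_n$ has $n-1$ distinct negative zeros if and only if $\Gamma_n$ has $\lfloor(n-1)/2\rfloor$ distinct negative zeros. Also, a nonreal zero of $\Gamma_n$ gives a nonreal zero of $A_n$. Thus Theorem~\ref{thm:real} turns the sum in Theorem~\ref{thm:SZ} into a product.

\begin{cor}\label{cor:product}
Let $p,q$ be as in Theorem~\ref{thm:real} and $m=\lfloor(n-1)/2\rfloor$. There are distinct positive numbers $c_1,\dots,c_m$, depending on $n,p,q$, such that
\[
A_n(p,q,t,u,v,w)=(u+vt)^{n-1-2m}\prod_{i=1}^m\bigl((u+vt)^2+c_i\,tw\bigr).
\]
In particular, the sequence $a_{n,k}(p,q)/\binom mk$ is log-concave in $k$, and the Andr\'e polynomial $\Gamma_n(x/(p+q))$ of \cite{PZ21} has only real zeros.
\end{cor}

Let $\wex$, $\cros$ and $\nest$ count weak excedances, crossings and nestings. By \cite[Corollary~6]{SZ12},
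\[
\sum_{\sigma\in\S_n}p^{\nest\sigma}q^{\cros\sigma}t^{\wex\sigma}=tA_n(p,q,t).
\]
Consider the exclusion process on $n$ sites in which particles enter on the left at rate $1$, leave on the right at rate $1$, and hop right and left at rates $1$ and $q$. By \cite{Cor07,CW07}, its stationary number of particles has generating function $A_{n+1}(1,q,t)/A_{n+1}(1,q,1)$. Cases (i) and (iii), with continuity at $q=0$, give the following result.

\begin{cor}\label{cor:asep}
For all $q\ge0$ and $n\ge1$, the polynomial $\sum_{\sigma\in\S_n}q^{\cros\sigma}t^{\wex\sigma}$ has only real zeros. The stationary number of particles in the above process is distributed as a sum of $n$ independent Bernoulli variables.
\end{cor}

The next theorem shows that $1$ cannot be replaced by a smaller number in (i), and that the equality in (iii) cannot be relaxed to $1\le\max(p,q)\le1+\varepsilon$.

\begin{thm}\label{thm:nonreal}
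For each $\theta>1$ there is $p_\theta>1$ with the following property. If $1<p<p_\theta$ and $0<q\le p^{-\theta}$, then $A_n(p,q,t)$ has nonreal zeros for all sufficiently large $n$.
\end{thm}

Our last result strengthens unimodality with no restriction on the parameters.

\begin{thm}\label{thm:ulc}
Let $p,q\ge0$ and write $A_n(p,q,t)=\sum_kA(n,k)t^k$. Then the sequence $A(n,k)/\binom{n-1}{k}$, $0\le k\le n-1$, is log-concave.
\end{thm}

Theorem~\ref{thm:real} is proved in Sections~\ref{sec:rolle}--\ref{sec:large}, and Theorems~\ref{thm:nonreal} and~\ref{thm:ulc} in Sections~\ref{sec:nonreal} and~\ref{sec:ulc}. The parameters that remain undecided are discussed in Section~\ref{sec:end}. By symmetry we assume $p\ge q$ in all the proofs.

\section{Proof of Theorem~\ref{thm:real} (i) and (ii)}\label{sec:rolle}

Consider paths with $n$ steps, each North-East, East or South-East, whose successive heights $h_0=0,h_1,\dots,h_n$ are nonnegative. Give such a path the weight
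\begin{equation}\label{eq:weight}
t^{\#\text{North-East}}\,(1+t)^{\#\text{East}}\prod_{i=1}^n\beta_{h_i},
\end{equation}
and let $M_{n,h}$ be the total weight of the paths with $h_n=h$. By \eqref{eq:cf} and Flajolet's theorem \cite{Fla80}, $M_{n,0}=A_{n+1}(t)$. Removing the last step gives
\begin{equation}\label{eq:M}
M_{n+1,h}=\beta_h\bigl(tM_{n,h-1}+(1+t)M_{n,h}+M_{n,h+1}\bigr).
\end{equation}
Let $D$ be the linear operator with $Dz^h=[h]z^{h-1}$. Thus
\[
Dg(z)=\frac{g(pz)-g(qz)}{(p-q)z}\quad\text{if }p\ne q,\qquad Dg(z)=g'(pz)\quad\text{if }p=q.
\]
For $f_n(z)=\sum_hM_{n,h}z^h$, the recurrence \eqref{eq:M} reads
\begin{equation}\label{eq:f}
f_0=1,\qquad f_{n+1}=D\bigl((1+z)(1+tz)f_n\bigr),\qquad f_n(0)=A_{n+1}(t).
\end{equation}
For $t<0$, the polynomial $f_n$ has degree $n$, and its leading coefficient has sign $(-1)^n$.

We shall locate the zeros of $A_{n+1}$ by following those of $f_n$ as $t$ varies. The next lemma is used again in Section~\ref{sec:one}.

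\begin{lem}\label{lem:cross}
Let $\eta_1<\dots<\eta_d$ be continuous functions on $(-\infty,0)$, all positive near $0$ and negative near $-\infty$. Suppose that $A_{d+1}(t)=0$ whenever some $\eta_i(t)=0$. Then each $\eta_i$ has exactly one zero $t_i$, and $t_1>\dots>t_d$ are the zeros of $A_{d+1}$. If moreover $(-1)^iA_{d+2}(t_i)>0$ for all $i$, then the $t_i$ strictly interlace the zeros of $A_{d+2}$.
\end{lem}

\begin{proof}
Each $\eta_i$ has a zero, no two share one, and $A_{d+1}$ has degree $d$. So each has exactly one zero, and $\eta_{i+1}(t_i)>0$ forces $t_{i+1}<t_i$. Under the last hypothesis, $A_{d+2}$ alternates in sign at $0,t_1,\dots,t_d,-\infty$.
\end{proof}

Suppose $p>q>0$. Call a real polynomial \emph{separated} if its zeros are real and simple, and $|y|/|x|\ge p/q$ whenever $x,y$ are nonzero zeros of the same sign with $|x|<|y|$. The following is a form of the $q$-Rolle theorem \cite[Theorem~25]{Lam16}. We include a proof because we need the position of the zeros.

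\begin{lem}\label{lem:rolle}
If $g$ is separated with zeros $x_1<\dots<x_d$, where $d\ge2$, then $Dg$ is separated, and its zeros lie in $[x_1/p,\,x_d/p]$.
\end{lem}

\begin{proof}
Let $I_i$ be the set of $z$ such that both $pz$ and $qz$ lie in $[x_i,x_{i+1}]$. It equals $[x_i/q,x_{i+1}/p]$ if $x_i>0$, it equals $[x_i/p,x_{i+1}/q]$ if $x_{i+1}<0$, and it equals $[x_i/p,x_{i+1}/p]$ otherwise. It is nonempty because $g$ is separated.

The number $Dg(z)$ is the slope of the chord of $g$ over the segment joining $qz$ and $pz$, or of the tangent if $z=0$. At the left end of $I_i$ this segment begins at $x_i$, and at the right end it finishes at $x_{i+1}$. Since $g$ has constant sign on $(x_i,x_{i+1})$, the product of these two slopes is at most $0$. So $Dg$ has a zero $\xi_i\in I_i$.

Two of the intervals $I_i$ can meet only at $0$, and only if $g(0)=0$; in that case $Dg(0)=g'(0)\neq0$. Hence the $\xi_i$ are distinct, and they are all the zeros of $Dg$. If $0<\xi_i<\xi_j$, then $p\xi_i\le x_{i+1}\le x_j\le q\xi_j$. If $\xi_i<\xi_j<0$, then $q\xi_i\le x_{i+1}\le x_j\le p\xi_j$. Thus $Dg$ is separated.
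\end{proof}

We claim that, in cases (i) and (ii), $f_n$ has $n$ distinct real zeros for every $t<0$. Put $g=(1+z)(1+tz)f_n$. Its zeros are $-1$, $1/|t|$ and the zeros of $f_n$.

If $p=q$ and the claim holds for $f_n$, then $g$ has real zeros of multiplicity at most two. By Rolle's theorem, $f_{n+1}(z)=g'(pz)$ has simple real zeros.

If $p>q\ge1$, we show by induction that $f_n$ is separated with zeros in $[-1/p,\,1/(p|t|)]$. This is vacuous for $n=0$. If it holds for $f_n$, then each of the two new zeros of $g$ has modulus at least $p$ times that of any old zero of the same sign. Since $p\ge p/q>1$, the polynomial $g$ is separated, and Lemma~\ref{lem:rolle} gives the assertion for $f_{n+1}=Dg$. The claim follows.

Let $\eta_1(t)<\dots<\eta_n(t)$ be the zeros of $f_n$. They are continuous in $t<0$. For $0\le h\le n$, the polynomial $M_{n,h}$ has nonnegative coefficients in $t$, lowest degree $h$ and highest degree $n$. For $t$ near $0$ the coefficients of $f_n$ therefore alternate in sign, and all $\eta_i$ are positive. For $t$ near $-\infty$ they have the same sign, and all $\eta_i$ are negative. Since $f_n(0)=A_{n+1}(t)$, the first part of Lemma~\ref{lem:cross} applies with $d=n$.

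At $t=t_i$ we have $M_{n,0}=0$, so \eqref{eq:M} gives $A_{n+2}(t_i)=M_{n,1}=f_n'(0)$. As $0$ is the $i$th smallest zero of $f_n$, this number has sign $(-1)^n(-1)^{n-i}=(-1)^i$. The second part of Lemma~\ref{lem:cross} gives the interlacing. \qed

\section{Proof of Theorem~\ref{thm:real} (iii)}\label{sec:one}

Let $p=1$ and $0<q<1$. The polynomials $g$ of Section~\ref{sec:rolle} need no longer be separated, so we replace $f_n$ by another auxiliary function.

Put $\tau=\log(1/q)$ and $Y=e^X$, where $X$ is normal with mean $0$ and variance $2\tau$. Then $\E Y^m=q^{-m^2}$ for $m\in\Z$, and $\E[Yg(Y)]=q^{-1}\E[g(q^{-2}Y)]$ for bounded $g$. Define
\[
\Phi(s)=\E\,\frac1{1-sY}\qquad(s<0).
\]
This function, a Mordell integral, increases strictly from $0$ to $1$. Since $\Phi(qs)-1=qs\,\E[Y/(1-qsY)]$, it satisfies
\begin{equation}\label{eq:Phi}
\Phi(qs)-s\,\Phi(s/q)=1.
\end{equation}
Directly from the definition, for all $s<0$,
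\begin{equation}\label{eq:asym}
|\Phi(s)-1-s/q|\le q^{-4}s^2,\qquad |\Phi(s)+1/(qs)|\le q^{-4}s^{-2}.
\end{equation}

We let Laurent polynomials in $T$ act on functions of $s$ by $T^jg(s)=g(q^js)$. For $t<0$, put
\[
B(T)=(T-1)(1-t/T),\qquad P_n(T)=(T-t/T)B(T)^n,\qquad \psi_n(s;t)=\bigl(P_n(T)\Phi\bigr)(s).
\]

\begin{lem}\label{lem:formula}
For $n\ge1$ and $t<0$ we have $\psi_n(t;t)=(q-1)^n\,t\,A_n(1,q,t)$.
\end{lem}

\begin{proof}
For a Laurent polynomial $G$, let $\Lambda(G)=(G(T)\Phi)(t)$ and $\mathcal L(G)=\Lambda\bigl((T-t/T)G\bigr)$. Applying \eqref{eq:Phi} at $s=q^mt$ for each $m\in\Z$, we get
\begin{equation}\label{eq:rel}
\Lambda\bigl(TG(T)-tT^{-1}G(qT)\bigr)=G(1).
\end{equation}
In particular $\mathcal L(1)=1$. Set
\[
\lambda=\frac{B(T)}{q-1},\qquad \lambda_k=[k](1-tq^{-k}),\qquad e_k=tq^{-k}[k+1],\qquad N_k=\prod_{j=0}^{k-1}(\lambda-\lambda_j).
\]
Note that $(q-1)(\lambda-\lambda_j)=(T-q^j)(T-tq^{-j})/T$. Take $G=N_k\,(T-q^k)(T-qt)/T$. Then $G(1)=0$ and $G(qT)=N_k\,q^{k+1}(T-q^{-1})(T-tq^{-k})/T$. Hence
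\begin{align*}
TG(T)-tT^{-1}G(qT)&=N_k\,(T-t/T)\,(T+t/T-q^k-qt)\\
&=(q-1)(T-t/T)(N_{k+1}-e_kN_k).
\end{align*}
By \eqref{eq:rel}, $\mathcal L(N_{k+1})=e_k\mathcal L(N_k)$. So the polynomials $\hat N_k=N_k/(e_0\cdots e_{k-1})$ satisfy
\[
\hat N_1=\lambda/t,\qquad \lambda\hat N_k=\lambda_k\hat N_k+e_k\hat N_{k+1},\qquad \mathcal L(\hat N_k)=1.
\]

On the other hand, let $\phi_k(z)=\prod_{j=1}^{k-1}(1+q^jz)$ for $k\ge1$. We have $D((1+z)\phi_k)=[k]\phi_k$ and $(1+tz)\phi_k=(1-tq^{-k})\phi_k+tq^{-k}\phi_{k+1}$. Therefore
\[
\phi_1=1,\qquad D\bigl((1+z)(1+tz)\phi_k\bigr)=\lambda_k\phi_k+e_k\phi_{k+1},\qquad \phi_k(0)=1.
\]
By \eqref{eq:f}, the coefficients of $f_{n-1}$ in the basis $(\phi_k)$ equal those of $\lambda^n/t$ in the basis $(\hat N_k)$. Summing them gives $A_n(t)=f_{n-1}(0)=\mathcal L(\lambda^n)/t$, which is the assertion.
\end{proof}

\begin{rmk}
If $\Phi(s)$ is replaced by its divergent expansion $\sum_mq^{-m^2}s^m$, Lemma~\ref{lem:formula} becomes the formula of Williams \cite{Wil05}. The integral form allows us to count zeros.
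\end{rmk}

\begin{lem}\label{lem:count}
For $n\ge2$ and $t<0$, the function $s\mapsto\psi_n(s;t)$ has exactly $n-1$ zeros $s_1>\dots>s_{n-1}$ on $(-\infty,0)$, all simple. With $s_0=0$ and $s_n=-\infty$, we have $s_{i+1}<s_i/q$ and $qs_i<s_{i-1}$ for $1\le i\le n-1$.
\end{lem}

\begin{proof}
Write $P_n=\sum_jc_jT^j$ and $B^{n+1}=\sum_jb_jT^j$. We first show that $(c_j)$ has exactly $n$ sign changes, zero terms being ignored.

The polynomial $T^{n+1}B^{n+1}=(T-1)^{n+1}(T-t)^{n+1}$ has only real nonzero zeros, and $n+1$ of them are positive. For such a polynomial, Descartes' rule is exact and a vanishing coefficient has neighbours of opposite signs. So $(b_j)$ has $n+1$ sign changes. From $TB'(T)=T-t/T$ and $B(t/T)=B(T)$ we get
\[
c_j=jb_j/(n+1),\qquad b_{-j}=t^jb_j.
\]
If $b_1\ne0$, then $(b_{-1},b_0,b_1)$ has one sign change and $(c_{-1},c_1)$ has none. If $b_1=0$, then $b_{-1}=0$ and $b_0b_2<0$, so $(b_{-2},b_0,b_2)$ has two sign changes and $(c_{-2},c_2)$ has one. The other sign changes are unaffected. Thus $(c_j)$ has $n$ sign changes.

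\emph{Upper bound.} Let $R(s)=\sum_jc_j/(1-q^js)$, and let $N$ be the number of nonzero $c_j$. Then $R$ has $N$ poles, all positive, and at most $N-1$ zeros. It vanishes between any two consecutive poles whose coefficients $c_j$ have the same sign, which gives at least $N-1-n$ positive zeros. Also $R(0)=P_n(1)=0$. Hence $R$ has at most $n-1$ negative zeros. Now $\psi_n(s;t)=\E R(sY)$, that is,
\[
\psi_n(-e^x;t)=\frac{e^{-x^2/(4\tau)}}{\sqrt{4\pi\tau}}\int_{-\infty}^\infty e^{xy/(2\tau)}\,e^{-y^2/(4\tau)}R(-e^y)\,dy.
\]
By Laguerre's rule of signs \cite[Part~V]{PS76}, the number of real zeros of the integral, counted with multiplicity, is at most the number of sign changes of $R(-e^y)$. (If the sign changes at $y=a$, multiply by $e^{-xa/(2\tau)}$ and differentiate in $x$. This removes one sign change and lowers the number of zeros by at most one.) So $\psi_n$ has at most $n-1$ zeros, counted with multiplicity.

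\emph{Lower bound.} We have $\psi_n=(T-1)^{n-1}\omega$, where
\[
\omega=(T-t/T)(1-t/T)^n(T-1)\Phi .
\]
Since $\Phi$ is increasing and $t<0$, the function $\omega$ is positive. It tends to $0$ at both ends of $(-\infty,0)$. If a nonzero sequence indexed by $\Z$ tends to $0$ in both directions and has at least $k$ sign changes, then its difference sequence has at least $k+1$. Therefore $\psi_n$ has at least $n-1$ sign changes along every progression $(q^ms)_{m\in\Z}$ with $s<0$.

Together the two bounds show that there are exactly $n-1$ zeros, that they are simple, and that every such progression meets each of the $n$ intervals $(s_i,s_{i-1})$. The progression through $s_i$ gives the last assertion.
\end{proof}

Fix $n\ge2$. By the implicit function theorem the zeros $s_i(t)$ are continuous in $t$. Put $\eta_i(t)=t-s_i(t)$, so that $\eta_1<\dots<\eta_{n-1}$. By Lemma~\ref{lem:formula}, $A_n(t)=0$ whenever some $\eta_i(t)=0$.

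Since $P_n(1)=0$, the first estimate in \eqref{eq:asym} gives
\begin{equation}\label{eq:near0}
\psi_n(s;t)=P_n(q)\,s/q+O(s^2),\qquad (-1)^nP_n(q)\ge q(1-q)^n,
\end{equation}
uniformly for bounded $t$. Hence $s_1(t)$ stays away from $0$ as $t\to0$, and all $\eta_i$ are positive near $0$. For $t\le-1$, the second estimate gives, uniformly in $t$,
\[
\psi_n(s;t)=-\frac{P_n(1/q)}{qs}+O\bigl(|t|^{n+1}s^{-2}\bigr),\qquad P_n(1/q)\ge(1/q-1)^n(q|t|)^{n+1}.
\]
Hence $s_{n-1}(t)$ stays bounded as $t\to-\infty$, and all $\eta_i$ are negative near $-\infty$. The first part of Lemma~\ref{lem:cross} applies with $d=n-1$.

Let $t=t_i$, so that $s_i(t)=t$. From $\psi_{n+1}=B(T)\psi_n$ we obtain
\[
\psi_{n+1}(t;t)=\psi_n(qt;t)+t\,\psi_n(t/q;t).
\]
By \eqref{eq:near0}, $\psi_n$ has sign $(-1)^{n+j}$ on $(s_j,s_{j-1})$. By Lemma~\ref{lem:count}, $qt\in(s_i,s_{i-1})$ and $t/q\in(s_{i+1},s_i)$. So both terms on the right have sign $(-1)^{n+i}$. Lemma~\ref{lem:formula} now gives $(-1)^iA_{n+1}(t_i)>0$, and the interlacing follows from Lemma~\ref{lem:cross}. \qed

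\section{Proof of Theorem~\ref{thm:real} (iv)}\label{sec:large}

Let $p>1$ and $r=q/p\le1$. Then $\beta_h=p^h(1+r+\dots+r^h)$, so $\beta_{h+1}/\beta_h$ is at least $p$ and tends to $p$. By \eqref{eq:weight}, $a_{n+1,k}(p,q)$ is the sum of $\prod_i\beta_{h_i}$ over the paths with $n$ steps, $k$ of them North-East, that end at height $0$. For $0\le k\le n/2$, the highest such path has heights $h_i^*=\min(i,k,n-i)$. Put
\[
W_{n,k}=\prod_{i=0}^n\beta_{h_i^*},\qquad K=\prod_{j\ge1}(1-p^{-j})^{-2}.
\]

\begin{lem}\label{lem:top}
We have $1\le a_{n+1,k}(p,q)/W_{n,k}\le K$. The ratio tends to $K$ when both $k$ and $n-2k$ tend to infinity.
\end{lem}

\begin{proof}
In a given path, let the $j$th North-East step be step number $j+\alpha_j$, and let the $j$th South-East step from the end be step number $n+1-j-\alpha'_j$. The sequences $\alpha$ and $\alpha'$ are nonnegative and weakly increasing. We regard them as integer partitions, and they determine the path. We have $h_i\le h_i^*$ and
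\[
\sum_ih_i=\sum_{j=1}^k(n+1-2j-\alpha_j-\alpha_j')=k(n-k)-|\alpha|-|\alpha'|.
\]
So the path contributes at most $p^{-|\alpha|-|\alpha'|}W_{n,k}$. The sum of $p^{-|\alpha|-|\alpha'|}$ over all pairs of partitions is $K$, which proves the inequalities.

When $k$ and $n-2k$ are large, any fixed pair $(\alpha,\alpha')$ occurs. Its path differs from the highest one at a bounded number of points, all of height $k-O(1)$. Its contribution divided by $W_{n,k}$ therefore tends to $p^{-|\alpha|-|\alpha'|}$, and dominated convergence gives the limit.
\end{proof}

The function $h\mapsto\log(1+r+\dots+r^h)$ is concave and nondecreasing, and $h_i^*$ is concave in $k$. Since $\sum_ih_i^*=k(n-k)$, the sequence $p^{-k(n-k)}W_{n,k}$ is log-concave in $k$. In other words, $W_{n,k}^2\ge p^2W_{n,k-1}W_{n,k+1}$.

If $p\ge5$, then $K^{-1/2}\ge1-\sum_{j\ge1}p^{-j}\ge3/4$, so $p^2K^{-2}\ge25\,(3/4)^4>4$. By Lemma~\ref{lem:top},
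\[
a_{n+1,k}^2>4\,a_{n+1,k-1}\,a_{n+1,k+1}\qquad(0<k<\lfloor n/2\rfloor).
\]
A polynomial with positive coefficients satisfying these inequalities has distinct real zeros \cite{Hut23,Kur92}. So $\Gamma_{n+1}$ has $\lfloor n/2\rfloor$ distinct negative zeros, and \eqref{eq:gamma} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:nonreal}}\label{sec:nonreal}

We take two limits, first $n\to\infty$ and then $p\to1$.

Fix $p>1$ and $0<q<p$, and put $r=q/p$ and $\kappa=\log p$. Suppose that $A_{n+1}$, and hence $\Gamma_{n+1}$, has only real zeros for infinitely many $n$. For these $n$, choose the integer $k_n$ with $1/\kappa\le nr^{k_n+1}<1/(\kappa r)$. Then $k_n\to\infty$ and $k_n=O(\log n)$. Along a subsequence, $nr^{k_n+1}$ tends to some $\nu\in[1/\kappa,\,1/(\kappa r)]$. We have
\[
W_{n,k}=(1-r)^{-n-1}\,p^{k(n-k)}\,(1-r^{k+1})^{n-2k+1}\prod_{h=1}^k(1-r^h)^2 .
\]
Put $C_n=K(1-r)^{-n-1}p^{k_n(n-k_n)}\prod_{h\ge1}(1-r^h)^2$. By Lemma~\ref{lem:top}, for each $j\in\Z$,
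\[
C_n^{-1}\,p^{-j(n-2k_n)}\,a_{n+1,k_n+j}\longrightarrow p^{-j^2}e^{-\nu r^j},
\]
and the left side is $O(p^{-j^2})$ uniformly in $n$ and $j$. Thus suitable constant multiples of $x^{-k_n}\Gamma_{n+1}(p^{2k_n-n}x)$ converge, locally uniformly on $\C\setminus\{0\}$, to
\[
F(x)=\sum_{j\in\Z}p^{-j^2}e^{-\nu r^j}x^j .
\]

By Hurwitz's theorem, $F$ has no zero in $\Omega=\C\setminus(-\infty,0]$. On $\Omega$, the function $H(x)=xF'(x)/F(x)$ is a limit of functions of the form $-k_n+\sum_ix/(x+y_i)$ with $y_i>0$. Since
\[
\frac{x}{x+y}-\frac1{1+y}=\frac{(x-1)y}{(x+y)(1+y)},
\]
comparison with the case $x=2$ gives
\begin{equation}\label{eq:normal}
|H(x)-H(1)|\le\bigl(H(2)-H(1)\bigr)\,|x-1|\,\sup_{y>0}\frac{2+y}{|x+y|}\qquad(x\in\Omega).
\end{equation}
The supremum is locally bounded on $\Omega$.

Now suppose that the theorem fails for some $\theta>1$. Then the above applies to a sequence of pairs $(p_l,q_l)$ with $p_l>1$, $p_l\to1$ and $0<q_l\le p_l^{-\theta}$. For the $l$th pair write
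\[
r=e^{-\rho_l\kappa},\qquad \nu=\kappa^{-1}e^{\rho_l\delta},\qquad U_l(s)=\kappa H(e^s).
\]
Here $\rho_l\ge1+\theta$ and $0\le\delta\le\kappa$, and $U_l$ is holomorphic in the strip $|\operatorname{Im}s|<\pi$. Passing to a subsequence, we may assume that $\rho_l\to\rho\in(2,\infty]$.

Let $s$ be real. The $j$th term of $F(e^s)$ is $\exp(g(\kappa j)/\kappa)$, where
\[
g(u)=su-u^2-e^{-\rho_l(u-\delta)},
\]
and $U_l(s)$ is the mean of $\kappa j$ with respect to these weights. Let $j_0$ be the index of a largest term. Since $g''\le-2$, the term of index $j_0+i$ is at most $e^{-\kappa|i|(|i|-1)}$ times that term. Hence
\[
|U_l(s)-\kappa j_0|\le\kappa^{1/4}+\kappa\sum_{|i|>\kappa^{-3/4}}|i|\,e^{-\kappa|i|(|i|-1)}\longrightarrow0 .
\]
Moreover, $\kappa j_0$ is within $\kappa$ of the point where $g$ is largest, which solves $s=2u-\rho_le^{-\rho_l(u-\delta)}$. Therefore $U_l(s)$ has a limit $U(s)$. If $\rho=\infty$, then $U(s)=\max(s/2,0)$. If $\rho<\infty$, then $U(s)$ is the unique real solution of
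\begin{equation}\label{eq:U}
s=2U-\rho e^{-\rho U}.
\end{equation}

By \eqref{eq:normal} and the convergence at $s=0$ and $s=\log2$, the functions $U_l$ are locally uniformly bounded in the strip. By Vitali's theorem, $U$ extends holomorphically to the strip. This excludes $\rho=\infty$, and it shows that \eqref{eq:U} holds throughout the strip.

For $\operatorname{Re}s$ large, the map $z\mapsto s/2+(\rho/2)e^{-\rho z}$ is a contraction of the disc $|z-s/2|\le1$. Its fixed point is holomorphic in $s$ and equals $U(s)$ for real $s$, hence for all $s$ in the strip with large real part. Because $\rho>2$, the line $\operatorname{Im}s=2\pi/\rho$ lies in the strip. For $s$ on this line, the contraction preserves the line $\operatorname{Im}z=\pi/\rho$, which passes through the centre of the disc. So $\operatorname{Im}U(s)=\pi/\rho$ when $\operatorname{Re}s$ is large, and by analyticity this holds along the whole line $\operatorname{Im}s=2\pi/\rho$. There \eqref{eq:U} becomes
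\[
\operatorname{Re}s=2v+\rho e^{-\rho v},\qquad v=\operatorname{Re}U(s).
\]
The right side is bounded below and the left side is not, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:ulc}}\label{sec:ulc}

By continuity we may assume $p,q>0$. A function $\chi$ from the $n$-subsets of $\{1,\dots,2n\}$ to $\mathbb R\cup\{\infty\}$ is \emph{M-convex} if, whenever $\chi(S)$ and $\chi(S')$ are finite and $i\in S\setminus S'$, there is $j\in S'\setminus S$ with
\[
\chi(S-i+j)+\chi(S'-j+i)\le\chi(S)+\chi(S').
\]
We use three results of Br\"and\'en and Huh \cite[Theorem~3.14, Theorem~2.10, Example~2.26]{BH20}.
\begin{itemize}
\item If $\chi$ is M-convex, then $\sum_Se^{-\chi(S)}\prod_{i\in S}x_i$ is Lorentzian.
\item Linear substitutions with nonnegative coefficients preserve the Lorentzian property.
\item If $\sum_kc_kt^ks^{n-k}$ is Lorentzian, then $c_k/\binom nk$ is log-concave in $k$.
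\end{itemize}

Let $S_m=|S\cap\{1,\dots,m\}|$ and define
\[
\chi(S)=-\sum_{i=1}^n\log\beta_{S_{2i}-i},
\]
with $\beta_h=0$ for $h<0$. Since $\beta_h^2-\beta_{h-1}\beta_{h+1}=(pq)^h$ for $h\ge0$, the function $-\log\beta_h$ is convex in $h$. Thus $\chi$ is a laminar convex function in the sense of Murota \cite{Mur03}. We check directly that it is M-convex.

Put $\Delta_m=S_m-S'_m$, so that $\Delta_0=\Delta_{2n}=0$, and let $i\in S\setminus S'$. If $\Delta_i>0$, take the least $j>i$ with $\Delta_j=0$. Then $j\in S'\setminus S$. Exchanging $i$ and $j$ lowers $S_m$ and raises $S'_m$ by one exactly for $i\le m<j$, where $S_m>S'_m$. By convexity, $\chi(S)+\chi(S')$ does not increase. If $\Delta_i\le0$, then $\Delta_{i-1}<0$, and we take the largest $j<i$ with $\Delta_{j-1}=0$. Again $j\in S'\setminus S$. The exchange raises $S_m$ and lowers $S'_m$ by one exactly for $j\le m<i$, where $S_m<S'_m$, and the same conclusion follows.

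Associate with $S$ the path whose $i$th step is North-East, East or South-East according as $S$ contains two, one or none of $2i-1$ and $2i$. Its heights are $h_i=S_{2i}-i$. Set $x_i=t$ for odd $i$ and $x_i=s$ for even $i$. Then North-East steps get the weight $ts$ and East steps the weight $t+s$. By \eqref{eq:weight}, the resulting Lorentzian polynomial is $\sum_kA(n+1,k)t^ks^{n-k}$, and the theorem follows. \qed

\section{Concluding remark}\label{sec:end}

Let $\mathcal E$ be the set of positive pairs $(p,q)$ for which some $A_n(p,q,t)$ has a nonreal zero. We have shown that $\mathcal E$ is nonempty and bounded, and that it avoids the quadrant $p,q\ge1$ and the lines $p=q$, $p=1$ and $q=1$. We have not determined $\mathcal E$ completely. Up to symmetry, the undecided pairs lie in the two regions $q<p<1$ and $q<1<p<5$.

The obstruction in Section~\ref{sec:nonreal} needs $p>1$ and $pq<1$, whereas the argument of Section~\ref{sec:rolle} stops at $q=1$. This suggests the following question, which we leave open: does $A_n(p,q,t)$ have only real zeros whenever $pq\ge1$ or $\max(p,q)\le1$?

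\begin{thebibliography}{BLV16}

\bibitem[Ath18]{Ath18} C.~A. Athanasiadis, \emph{Gamma-positivity in combinatorics and geometry}, S\'em. Lothar. Combin. \textbf{77} (2018), Art. B77i.

\bibitem[Br\"a08]{Bra08} P.~Br\"and\'en, \emph{Actions on permutations and unimodality of descent polynomials}, European J. Combin. \textbf{29} (2008), 514--531.

\bibitem[BH20]{BH20} P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. \textbf{192} (2020), 821--891.

\bibitem[BLV16]{BLV16} P.~Br\"and\'en, M.~Leander and M.~Visontai, \emph{Multivariate Eulerian polynomials and exclusion processes}, Combin. Probab. Comput. \textbf{25} (2016), 486--499.

\bibitem[Cor07]{Cor07} S.~Corteel, \emph{Crossings and alignments of permutations}, Adv. in Appl. Math. \textbf{38} (2007), 149--163.

\bibitem[CW07]{CW07} S.~Corteel and L.~K. Williams, \emph{Tableaux combinatorics for the asymmetric exclusion process}, Adv. in Appl. Math. \textbf{39} (2007), 293--310.

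\bibitem[Fla80]{Fla80} P.~Flajolet, \emph{Combinatorial aspects of continued fractions}, Discrete Math. \textbf{32} (1980), 125--161.

\bibitem[FS70]{FS70} D.~Foata and M.-P. Sch\"utzenberger, \emph{Th\'eorie g\'eom\'etrique des polyn\^omes eul\'eriens}, Lecture Notes in Math. 138, Springer, 1970.

\bibitem[Hut23]{Hut23} J.~I. Hutchinson, \emph{On a remarkable class of entire functions}, Trans. Amer. Math. Soc. \textbf{25} (1923), 325--332.

\bibitem[Kur92]{Kur92} D.~C. Kurtz, \emph{A sufficient condition for all the roots of a polynomial to be real}, Amer. Math. Monthly \textbf{99} (1992), 259--263.

\bibitem[Lam16]{Lam16} M.~Lamprecht, \emph{Suffridge's convolution theorem for polynomials and entire functions having only real zeros}, Adv. Math. \textbf{288} (2016), 426--463.

\bibitem[Mur03]{Mur03} K.~Murota, \emph{Discrete Convex Analysis}, SIAM, 2003.

\bibitem[PZ21]{PZ21} Q.~Pan and J.~Zeng, \emph{Br\"and\'en's $(p,q)$-Eulerian polynomials, Andr\'e permutations and continued fractions}, J. Combin. Theory Ser. A \textbf{181} (2021), 105445.

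\bibitem[PS76]{PS76} G.~P\'olya and G.~Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.

\bibitem[SZ12]{SZ12} H.~Shin and J.~Zeng, \emph{The symmetric and unimodal expansion of Eulerian polynomials via continued fractions}, European J. Combin. \textbf{33} (2012), 111--127.

\bibitem[Wil05]{Wil05} L.~K. Williams, \emph{Enumeration of totally positive Grassmann cells}, Adv. Math. \textbf{190} (2005), 319--342.

\bibitem[XZ26]{XZ26} C.~Xu and J.~Zeng, \emph{The $(p,q)$-analogues of bi-Stirling Eulerian polynomials via continued fractions}, arXiv:2609.14386.

\end{thebibliography}

\end{document}
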